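# The Hurewicz Conjecture on the Generalized Reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that the $\kappa$-Hurewicz Conjecture fails at every weakly compact cardinal, and at every inaccessible cardinal carrying a nontrivial $C$-sequence. For uncountable $\kappa=\kappa^{<\kappa}$ which is not inaccessible, we show that it is independent.

## 1. Introduction

The *Hurewicz property* is a covering property lying between $\sigma$-compactness and the Lindelöf property. Hurewicz [5] conjectured that, for metric spaces, it is equivalent to $\sigma$-compactness. A refutation in ZFC was found only seventy years later.

**Theorem 1.1** (Just–Miller–Scheepers–Szeptycki [6]). *There is a Hurewicz set of reals which is not $\sigma$-compact.*

Bartoszyński and Shelah [3] then gave uniform examples, the *$\mathfrak b$-scale sets*. These are uncountable and have no perfect subset, so they cannot be $\sigma$-compact.

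Korch and Weiss [7] introduced the corresponding covering properties for $2^\kappa$ and $\kappa^\kappa$, where $\kappa$ is uncountable. Here the role of $\sigma$-compact sets is played by $K_\kappa$ sets, i.e., unions of $\kappa$ many $\kappa$-compact sets (see Section 2 for definitions). Amsalem, Jarden, Pawlikowski, Szewczak, Tsaban and Zdomskyy [2] formulated the *$\kappa$-Hurewicz Conjecture*:

> Every $\kappa$-Hurewicz subspace of $2^\kappa$ is $K_\kappa$.

They showed that, for inaccessible $\kappa$, all $\mathfrak b_\kappa$-scale sets are $\kappa$-Hurewicz. A counting argument then refutes the conjecture when $2^{\mathfrak b_\kappa}>2^\kappa$, see [1, Section 4]. The classical argument, however, breaks down, since closed subsets of $2^\kappa$ need not have the perfect set property. In fact, starting from a strongly unfoldable cardinal, Chapman, Haberl and Pawlikowski [4] recently forced a $\mathfrak b_\kappa$-scale set to be $K_\kappa$. This leaves the following problem, recorded as [1, Problem 4.3].

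**Question 1.2.** *Is it consistent that the $\kappa$-Hurewicz Conjecture holds at a weakly compact $\kappa$?*

We show that the answer is negative.

**Theorem 1.3.** *Let $\kappa$ be inaccessible, and assume one of the following:*

1. *$\kappa$ is weakly compact,*
2. *there is a nontrivial $C$-sequence on $\kappa$,*
3. *$\mathfrak b_\kappa=\mathfrak d_\kappa$.*

*Then there is a $\kappa$-Hurewicz subset of $2^\kappa$ which is not a union of $\kappa$ many closed sets. In particular, the $\kappa$-Hurewicz Conjecture fails.*

Case 2 covers every inaccessible which is not Mahlo, and every inaccessible which is not weakly compact in $L$. Without inaccessibility the situation is different: the conjecture can be true, for example at $\omega_1$, and no large cardinals are needed for this.

**Theorem 1.4.** *Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable and not inaccessible, and that $2^\kappa=\kappa^+$.*

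1. *If $2^{\kappa^+}=\kappa^{++}$, then the $\kappa$-Hurewicz Conjecture holds in some ${<}\kappa$-closed, $\kappa^+$-c.c. forcing extension.*
2. *If $2^{\kappa^+}>\kappa^{++}$, then it fails in some such extension.*

Section 2 collects the background. In Section 3 we describe an operation which produces new $\kappa$-Hurewicz sets from old ones, and in Section 4 we apply it to three different sets to prove Theorem 1.3. Section 5 contains the proof of Theorem 1.4. One class of inaccessibles is not covered by our results; it is discussed in Section 6.

## 2. Covering properties on the generalized reals

The material in this section is known. Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$, and "inaccessible" means strongly inaccessible.

**Notation 2.1.** For $a,b\subseteq\kappa$, we write $a\subseteq^*b$ if $a\setminus b$ is bounded in $\kappa$, and $a=^*b$ if $a\subseteq^* b\subseteq^* a$. For $f,g\in\kappa^\kappa$, we write $f\le^*g$ if $f(i)\le g(i)$ for all sufficiently large $i<\kappa$. The least sizes of a $\le^*$-unbounded family and of a $\le^*$-dominating family are $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$. Recall that $\mathfrak b_\kappa$ is regular and greater than $\kappa$.

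### 2.1. Topology

We identify $2^\kappa$ with $\mathcal P(\kappa)$, and also use the spaces $\mathcal P(\kappa)^m$ for $0<m<\omega$. For $z=(z_1,\dots,z_m)$ let
$$z{\restriction}\delta:=(z_1\cap\delta,\dots,z_m\cap\delta),\qquad \operatorname{supp}(z):=z_1\cup\dots\cup z_m.$$
The set of all $z\in\mathcal P(\kappa)^m$ with bounded support is denoted by $Q_m$; it has size $\kappa$. In these spaces, as in $\kappa^\kappa$, the basic open sets are
$$N(z,\delta):=\{z'\mid z'{\restriction}\delta=z{\restriction}\delta\}.$$
Interleaving the coordinates shows that $\mathcal P(\kappa)^m$ is homeomorphic to $2^\kappa$.

A set is *$\kappa$-compact* if each of its open covers has a subcover of size ${<}\kappa$. The following can be found in [9, Sections 1 and 2].

**Fact 2.2.** *Every $\kappa$-compact subset of $\kappa^\kappa$ is closed, and every $K_\kappa$ subset of $\kappa^\kappa$ is $\le^*$-bounded. The space $2^\kappa$ is $\kappa$-compact if and only if $\kappa$ is weakly compact.*

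### 2.2. The Hurewicz property

**Definition 2.3.** A subspace $X$ of one of the above spaces is *$\kappa$-Hurewicz* if for every sequence $\langle\mathcal U_i\mid i<\kappa\rangle$ of open covers of $X$ there are $\mathcal V_i\subseteq\mathcal U_i$ of size ${<}\kappa$ such that each $x\in X$ belongs to $\bigcup\mathcal V_i$ for all sufficiently large $i$.

**Remark 2.4.** The definition used in [4] considers only covers with no subcover of size ${<}\kappa$. It asks that the sets $\bigcup\mathcal V_i$ form a family of $\kappa$ many proper subsets of $X$, with each point lying in all but ${<}\kappa$ of them. The two definitions are equivalent. For such covers, the sets $\bigcup\mathcal V_i$ from Definition 2.3 are proper, so each is repeated fewer than $\kappa$ times. Conversely, replace $\mathcal U_i$ by the common refinement of the $\mathcal U_l$, $l\le i$. Then a selection along an unbounded set of indices yields a selection along all indices.

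**Lemma 2.5.** *The class of $\kappa$-Hurewicz sets contains the $\kappa$-compact sets, and is closed under continuous images and unions of size ${<}\mathfrak b_\kappa$. In particular, it contains all $K_\kappa$ sets and all sets of size ${<}\mathfrak b_\kappa$.*

*Proof.* Only the closure under unions needs an argument. Our spaces have weight $\kappa$, so we may assume that $\mathcal U_i=\{U_{i,l}\mid l<\kappa\}$. For each set in the union there is $g\in\kappa^\kappa$ such that the families $\{U_{i,l}\mid l<g(i)\}$ work for that set. A $\le^*$-upper bound of these functions works for the union. ∎

### 2.3. A tower of clubs

Given clubs $C_\beta\subseteq\kappa$, we write
$$n_\beta(\delta):=\min\big(C_\beta\setminus(\delta+1)\big).$$

**Lemma 2.6** (Folklore). *There is a sequence $\langle C_\beta\mid\beta<\mathfrak b_\kappa\rangle$ of clubs such that:*

1. *$C_\gamma\subseteq^*C_\beta$ whenever $\beta<\gamma$.*
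2. *For every $f\in\kappa^\kappa$ and all sufficiently large $\beta<\mathfrak b_\kappa$, the set $\{\delta\in C_\beta\mid n_\beta(\delta)\ge f(\delta)\}$ is unbounded in $\kappa$.*
3. *If $\mathfrak b_\kappa=\mathfrak d_\kappa$, then for all sufficiently large $\beta$ this set contains a final segment of $C_\beta$.*

*Proof.* Let $\{f_\beta\mid\beta<\mathfrak b_\kappa\}$ be unbounded, and dominating if $\mathfrak b_\kappa=\mathfrak d_\kappa$. At stage $\beta$, pick $g$ with $n_\alpha\le^*g$ for all $\alpha<\beta$. Let $C_\beta$ consist of the nonzero limit ordinals closed under $g$ and $f_\beta$. For $\alpha<\beta$, all sufficiently large elements of $C_\beta$ are limit points of $C_\alpha$, which gives 1.

We have $f_\beta\le n_\beta\le^*n_\gamma$ for $\beta\le\gamma$, which gives 3. For 2, we may assume that $f$ is nondecreasing. For all sufficiently large $\beta$ there are unboundedly many $\delta\ge\min C_\beta$ with $n_\beta(\delta)\ge f(\delta)$. For each of them, $\delta':=\max(C_\beta\cap(\delta+1))$ satisfies $n_\beta(\delta')=n_\beta(\delta)\ge f(\delta')$, and these $\delta'$ are unbounded in $\kappa$. ∎

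We fix such a sequence for Sections 3 and 4.

## 3. Constructing $\kappa$-Hurewicz sets

In this section and the next, $\kappa$ is inaccessible.

### 3.1. Sets with long gaps

Call $f\in\kappa^\kappa$ *progressive* if $f(\varepsilon)>\varepsilon$ for all $\varepsilon$. For such $f$, an *$f$-gap* of a set $J\subseteq\kappa$ is an interval $[\varepsilon,f(\varepsilon))$ disjoint from $J$. The next lemma isolates the argument used for scale sets in [3] and [2].

**Lemma 3.1.** *Let $Q_m\subseteq X\subseteq\mathcal P(\kappa)^m$. Suppose that for every progressive $f$ there are $g\in\kappa^\kappa$ and a $\kappa$-Hurewicz $X'\subseteq X$ with the following property: for each $z\in X\setminus X'$ and all sufficiently large $i$, the set $\operatorname{supp}(z)$ has an $f$-gap contained in $[i,g(i))$. Then $X$ is $\kappa$-Hurewicz.*

*Proof.* Let $\mathcal U_i$, $i<\kappa$, be covers of $X$ by open subsets of $\mathcal P(\kappa)^m$. For $q\in Q_m$ choose $U_{i,q}\in\mathcal U_i$ containing $q$. By inaccessibility, each set
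$$Q^\varepsilon:=\{q\in Q_m\mid\operatorname{supp}(q)\subseteq\varepsilon\}$$
has size ${<}\kappa$. Hence there is a progressive $f$ such that $N(q,f(\varepsilon))\subseteq U_{i,q}$ whenever $i\le\varepsilon$ and $q\in Q^\varepsilon$.

Take $g$ and $X'$ for this $f$, and put $\mathcal V_i:=\{U_{i,q}\mid q\in Q^{g(i)}\}$. If $[\varepsilon,f(\varepsilon))\subseteq[i,g(i))$ is disjoint from $\operatorname{supp}(z)$, then for $q:=z{\restriction}\varepsilon$ we have
$$z\in N(q,f(\varepsilon))\subseteq U_{i,q}\in\mathcal V_i.$$
So the families $\mathcal V_i$ take care of $X\setminus X'$. It remains to enlarge them by a selection for $X'$. ∎

**Corollary 3.2.** *Let $Q_m\subseteq X\subseteq\mathcal P(\kappa)^m$. Suppose that for every $\beta<\mathfrak b_\kappa$ there is a $\kappa$-Hurewicz $X'\subseteq X$ such that $\operatorname{supp}(z)\subseteq^*C_\beta$ for all $z\in X\setminus X'$. Then $X$ is $\kappa$-Hurewicz.*

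*Proof.* Given a progressive $f$, use Lemma 2.6 to find $\beta$ and ordinals $\delta_i\ge i$, for $i<\kappa$, with $n_\beta(\delta_i)\ge f(\delta_i+1)$. Let $g(i):=f(\delta_i+1)$. If $\operatorname{supp}(z)\subseteq^*C_\beta$, then $[\delta_i+1,g(i))$ is an $f$-gap of $\operatorname{supp}(z)$ for all sufficiently large $i$. So Lemma 3.1 applies. ∎

### 3.2. The sets $H(Y)$

Let $S:=\{\gamma<\mathfrak b_\kappa\mid\operatorname{cf}(\gamma)=\kappa\}$. For each $\gamma\in S$ fix an increasing sequence $\langle\eta^\gamma_i\mid i<\kappa\rangle$ cofinal in $\gamma$, and let
$$E^\gamma_i:=\bigcap_{l\le i}C_{\eta^\gamma_l}.$$
These sets decrease with $i$. Moreover $E^\gamma_i=^*C_{\eta^\gamma_i}$, by Lemma 2.6 (1) and the regularity of $\kappa$.

**Definition 3.3.** For $\gamma\in S$, define $\Phi_\gamma:\mathcal P(\kappa)^2\to\mathcal P(\kappa)^3$ by $\Phi_\gamma(w,a):=(x,u,v)$, where
$$x:=\{\xi<\kappa\mid\xi\in E^\gamma_{\operatorname{otp}(w\cap\xi)}\},\qquad u:=a\cap C_\gamma,\qquad v:=\{n_\gamma(c)\mid c\in u\}.$$
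For $Y\subseteq\mathcal P(\kappa)^2$, let
$$H(Y):=Q_3\cup\bigcup_{\gamma\in S}\Phi_\gamma[Y].$$
We call $Y$ *balanced* if, for all $(w,a)\in Y$ with $w$ bounded, $a$ is bounded as well.

Each $\Phi_\gamma$ is continuous, since $\Phi_\gamma(w,a){\restriction}\delta$ depends only on $(w,a){\restriction}\delta$.

One may think of each $c\in u$ as a request, which is answered in $v$ at time $n_\gamma(c)$. A point with unbounded $x$ and an unanswered request is not in $H(Y)$. A decomposition of $H(Y)$ into closed sets therefore imposes deadlines on the answers, and we will find points which miss these deadlines. The coordinate $x$ moves further down the tower at each element of $w$, and this keeps $H(Y)$ $\kappa$-Hurewicz.

**Lemma 3.4.** *If $Y$ is balanced and $\kappa$-Hurewicz, then $H(Y)$ is $\kappa$-Hurewicz.*

*Proof.* We apply Corollary 3.2. Fix $\beta<\mathfrak b_\kappa$. Let $R$ be the set of all $(x,u,v)\in H(Y)$ such that $u$ and $v$ are bounded and $x=^*C_\eta$ for some $\eta<\beta$. Then $|R|\le\kappa\cdot|\beta|<\mathfrak b_\kappa$, so by Lemma 2.5 the set
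$$X':=R\cup\bigcup\{\Phi_\gamma[Y]\mid\gamma\in S,\ \gamma\le\beta\}$$
is $\kappa$-Hurewicz.

Let $z\in H(Y)\setminus X'$. We must show that $\operatorname{supp}(z)\subseteq^*C_\beta$. This is trivial for $z\in Q_3$, so assume that $z=(x,u,v)=\Phi_\gamma(w,a)$, with $(w,a)\in Y$ and $\gamma>\beta$. Then $u\cup v\subseteq C_\gamma\subseteq^*C_\beta$. For $x$ there are two cases.

- Suppose $w$ is unbounded. Pick $i$ with $\eta^\gamma_i\ge\beta$. Since $\operatorname{otp}(w\cap\xi)\ge i$ for all sufficiently large $\xi$, we have $x\subseteq^*E^\gamma_i\subseteq^*C_\beta$.
- Suppose $w$ is bounded, and let $i:=\operatorname{otp}(w)$. Then $x=^*E^\gamma_i=^*C_{\eta^\gamma_i}$. As $Y$ is balanced, $u$ and $v$ are bounded. Since $z\notin R$, it follows that $\eta^\gamma_i\ge\beta$, so again $x\subseteq^*C_\beta$. ∎

### 3.3. Decompositions into closed sets

**Definition 3.5.** A pair $(w,a)$ *hits* a sequence $\langle A_i\mid i<\kappa\rangle$ of subsets of $\kappa$ if there are unboundedly many $c\in a$ such that $c\in A_{\operatorname{otp}(w\cap(c+1))}$.

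**Lemma 3.6.** *Suppose that $H(Y)$ is a union of $\kappa$ many closed subsets of $\mathcal P(\kappa)^3$. Then there are $\gamma\in S$ and unbounded sets $A_i\subseteq C_\gamma$, $i<\kappa$, such that no $(w,a)\in Y$ with $w\subseteq^*C_\gamma$ hits $\langle A_i\mid i<\kappa\rangle$. If $\mathfrak b_\kappa=\mathfrak d_\kappa$, we can arrange that each $A_i$ contains a final segment of $C_\gamma$.*

*Proof.* Write $H(Y)=\bigcup_{j<\kappa}F_j$ with each $F_j$ closed. For $\eta<\mathfrak b_\kappa$ and $c<\kappa$, let $D_{\eta,c}$ be the set of all triples $(x,u,v)$ such that
$$x\setminus(c+1)=C_\eta\setminus(c+1),\qquad c\in u\subseteq c+1,\qquad v\subseteq c+1.$$
Such a triple is not in $Q_3$, because $x$ is unbounded. It is not in the range of any $\Phi_\gamma$, because $c\in u$ and $v$ has no element above $c$. Thus $D_{\eta,c}\cap H(Y)=\varnothing$.

By inaccessibility, $|D_{\eta,c}|<\kappa$. So there is $h_\eta(c)<\kappa$ such that
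$$N(d,h_\eta(c))\cap F_j=\varnothing\quad\text{for all }d\in D_{\eta,c}\text{ and all }j\le c.\tag{$*$}$$

For each $\eta$, choose $\pi(\eta)<\mathfrak b_\kappa$ such that the conclusion of Lemma 2.6 (2), and that of (3) if applicable, holds for $h_\eta$ and all $\beta\ge\pi(\eta)$. As $\mathfrak b_\kappa$ is regular and greater than $\kappa$, some $\gamma\in S$ is closed under $\pi$. Fix this $\gamma$ and drop it from the superscripts. For $i<\kappa$, choose $t_i<\kappa$ with $E_i\setminus t_i=C_{\eta_i}\setminus t_i$, and put
$$A_i:=\{c\in C_\gamma\setminus t_i\mid n_\gamma(c)\ge h_{\eta_i}(c)\}.$$
Since $\gamma>\pi(\eta_i)$, this set is unbounded. If $\mathfrak b_\kappa=\mathfrak d_\kappa$, it contains a final segment of $C_\gamma$.

Suppose that some $(w,a)\in Y$ with $w\subseteq^*C_\gamma$ hits $\langle A_i\mid i<\kappa\rangle$. Let $z=(x,u,v):=\Phi_\gamma(w,a)$, and fix $j$ with $z\in F_j$. Choose $c\ge j$ such that $w\setminus c\subseteq C_\gamma$ and $c\in a\cap A_i$, where $i:=\operatorname{otp}(w\cap(c+1))$. Then $c\in a\cap C_\gamma=u$, so
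$$d:=\Big(\big(x\cap(c+1)\big)\cup\big(C_{\eta_i}\setminus(c+1)\big),\ u\cap(c+1),\ v\cap(c+1)\Big)$$
belongs to $D_{\eta_i,c}$.

The open interval $I:=(c,n_\gamma(c))$ is disjoint from $C_\gamma$, and therefore from $w$, $u$ and $v$. In particular, $\operatorname{otp}(w\cap\xi)=i$ for all $\xi\in I$. As $c\ge t_i$, this gives
$$x\cap I=E_i\cap I=C_{\eta_i}\cap I.$$
Hence $z{\restriction}n_\gamma(c)=d{\restriction}n_\gamma(c)$. But $n_\gamma(c)\ge h_{\eta_i}(c)$, so $z\in N(d,h_{\eta_i}(c))\cap F_j$, contradicting $(*)$. ∎

## 4. Counterexamples at inaccessible cardinals

In each case of Theorem 1.3 we exhibit a balanced $\kappa$-Hurewicz set $Y$ for which the conclusion of Lemma 3.6 is false. By Lemmas 3.4 and 3.6, $H(Y)$ is then the required subset of $\mathcal P(\kappa)^3\cong2^\kappa$.

### 4.1. Weakly compact cardinals

*Proof of Theorem 1.3 (1).* Let $Y:=\{(a,a)\mid a\subseteq\kappa\}$. This set is balanced. By Fact 2.2 it is $\kappa$-compact, and hence $\kappa$-Hurewicz.

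Given $\gamma\in S$ and unbounded sets $A_i\subseteq C_\gamma$, choose a strictly increasing sequence $\langle c_i\mid i<\kappa\rangle$ with $c_i\in A_{i+1}$, and let $a$ be its range. Then $a\subseteq C_\gamma$ and $\operatorname{otp}(a\cap(c_i+1))=i+1$ for all $i$. So $(a,a)$ hits $\langle A_i\mid i<\kappa\rangle$. ∎

This answers Question 1.2.

### 4.2. Nontrivial $C$-sequences

The following notions are due to Todorčević [11, 12].

**Definition 4.1.** A *$C$-sequence* on $\kappa$ is a sequence $\langle e_\nu\mid\nu<\kappa\rangle$ such that $e_0=\varnothing$, $e_{\nu+1}=\{\nu\}$, and $e_\nu$ is a club in $\nu$ for limit $\nu$. It is *trivial* if there is a club $D\subseteq\kappa$ such that for every $\mu<\kappa$ there is $\nu$ with $D\cap\mu\subseteq e_\nu$.

**Definition 4.2.** A family $\mathcal K\subseteq\mathcal P(\kappa)$ is *sparse* if for every progressive $f$ and every $\delta<\kappa$ there is $\mu<\kappa$ such that every $J\in\mathcal K$ has an $f$-gap contained in $[\delta,\mu)$.

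The next lemma is a form of Todorčević's theorem that walks along a nontrivial $C$-sequence have unbounded length [12]. In its proof, $J^k_\nu$ is the set of ordinals reached from $\nu$ in at most $k$ steps.

**Lemma 4.3.** *If there is a nontrivial $C$-sequence on $\kappa$, then there is a sparse family $\{J^k_\nu\mid k<\omega,\ \nu<\kappa\}$ such that $\nu\subseteq\bigcup_{k<\omega}J^k_\nu$ for every $\nu<\kappa$.*

*Proof.* Let $\langle e_\nu\mid\nu<\kappa\rangle$ be nontrivial.

**Claim 1.** *The family $\{e_\nu\mid\nu<\kappa\}$ is sparse.*

*Proof of Claim.* Suppose that $f$ and $\delta$ witness the contrary. Let $D$ be the club of ordinals above $\delta$ which are closed under $f$. Given $\mu\in D$, there is $\nu$ such that $e_\nu$ meets $[\varepsilon,f(\varepsilon))$ for all $\varepsilon\in[\delta,\mu)$.

Let $\xi\in D\cap\mu$. Then $e_\nu\cap\xi$ is unbounded in $\xi$. Also $\xi<\nu$, because $e_\nu$ meets $[\xi,f(\xi))$. Hence $\xi\in e_\nu$. So $D\cap\mu\subseteq e_\nu$, and $D$ witnesses that the sequence is trivial, a contradiction. ∎ (Claim 1)

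For $J\subseteq\kappa$, let
$$J^+:=J\cup\bigcup_{\xi\in J}\big(e_\xi\setminus\sup(J\cap\xi)\big).$$

**Claim 2.** *If $\mathcal K$ is sparse, then so is $\{J^+\mid J\in\mathcal K\}$.*

*Proof of Claim.* Fix $f$ and $\delta$. By Claim 1 there is a progressive $g$ such that, for all $\varepsilon$, every $e_\xi$ has an $f$-gap contained in $[\varepsilon,g(\varepsilon))$. Choose $\mu$ such that each $J\in\mathcal K$ has a $g$-gap $I=[\varepsilon,g(\varepsilon))$ contained in $[\delta,\mu)$.

Consider such $J$ and $I$. Elements of $J$ below $\varepsilon$ contribute to $J^+$ only below $\varepsilon$. So if $J\subseteq\varepsilon$, then $J^+\cap I=\varnothing$. Otherwise, let $\xi:=\min(J\setminus\varepsilon)$, so that $\xi\ge g(\varepsilon)$. Elements of $J$ above $\xi$ contribute only ordinals $\ge\xi$, and therefore $J^+\cap I\subseteq e_\xi$. In both cases $J^+$ has an $f$-gap contained in $I$. ∎ (Claim 2)

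Put $J^0_\nu:=\{\nu\}$ and $J^{k+1}_\nu:=(J^k_\nu)^+$. The family of singletons is sparse, since no singleton meets two disjoint intervals. By Claim 2, $\{J^k_\nu\mid\nu<\kappa\}$ is sparse for each $k$. As $\operatorname{cf}(\kappa)>\omega$, the union of these families is sparse too.

Finally, let $\zeta<\nu$ and $\xi_k:=\min(J^k_\nu\setminus\zeta)$. If $\xi_k>\zeta$, then $\sup(J^k_\nu\cap\xi_k)\le\zeta$ and $e_{\xi_k}$ meets $[\zeta,\xi_k)$, so $\xi_{k+1}<\xi_k$. Hence $\xi_k=\zeta$ for some $k$, i.e., $\zeta\in J^k_\nu$. ∎

*Proof of Theorem 1.3 (2).* Take the sets $J^k_\nu$ from Lemma 4.3. For $\alpha<\mathfrak b_\kappa$ and $k<\omega$, let
$$a^k_\alpha:=\bigcup_{\delta\in C_\alpha}\Big(J^k_{n_\alpha(\delta)}\cap[\delta,n_\alpha(\delta))\Big).$$
Since $C_\alpha$ is a club, $\bigcup_{k<\omega}a^k_\alpha=\kappa\setminus\min C_\alpha$. Define
$$Y:=Q_2\cup\{(C_\alpha,a^k_\alpha)\mid\alpha<\mathfrak b_\kappa,\ k<\omega\}.$$
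Clearly $Y$ is balanced.

To see that $Y$ is $\kappa$-Hurewicz we use Lemma 3.1. Let $f$ be progressive. By sparseness, there is $f'\in\kappa^\kappa$ such that, for all $\delta$, every $J^k_\nu$ has an $f$-gap contained in $[\delta+1,f'(\delta))$. By Lemma 2.6, there are $\beta$ and ordinals $\delta_i\ge i$ with $n_\beta(\delta_i)\ge f'(\delta_i)$. Let $g(i):=f'(\delta_i)$ and
$$X':=Q_2\cup\{(C_\alpha,a^k_\alpha)\mid\alpha<\beta,\ k<\omega\}.$$
The set $X'$ has size ${<}\mathfrak b_\kappa$, so it is $\kappa$-Hurewicz.

Let $\alpha\ge\beta$ and $k<\omega$. For all sufficiently large $i$, the interval $[\delta_i+1,g(i))$ lies above $\min C_\alpha$ and is disjoint from $C_\alpha$. On this interval, $C_\alpha\cup a^k_\alpha$ therefore agrees with a single set $J^k_\nu$, and so has an $f$-gap there. Thus Lemma 3.1 applies.

Now let $\gamma\in S$ and unbounded sets $A_i\subseteq C_\gamma$ be given. Choose $f\in\kappa^\kappa$ such that the open interval $(\delta,f(\delta))$ meets $A_i$ for all $i\le\delta+1$. By Lemma 2.6, there is $\alpha\ge\gamma$ such that $n_\alpha(\delta)\ge f(\delta)$ for unboundedly many $\delta\in C_\alpha$.

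For each such $\delta$, let $i:=\operatorname{otp}(C_\alpha\cap(\delta+1))\le\delta+1$, and pick $c_\delta\in A_i$ with $\delta<c_\delta<n_\alpha(\delta)$. Then $\operatorname{otp}(C_\alpha\cap(c_\delta+1))=i$. Since $\operatorname{cf}(\kappa)>\omega$, there is $k$ such that unboundedly many of the $c_\delta$ belong to $a^k_\alpha$. Then $C_\alpha\subseteq^*C_\gamma$, and $(C_\alpha,a^k_\alpha)$ hits $\langle A_i\mid i<\kappa\rangle$. ∎

### 4.3. Dominating towers

*Proof of Theorem 1.3 (3).* Let $Y:=Q_2\cup\{(C_\alpha,C_\alpha)\mid\alpha<\mathfrak b_\kappa\}$. This set is balanced, and it is $\kappa$-Hurewicz by Corollary 3.2 and Lemma 2.5.

By the last sentence of Lemma 3.6, it suffices to consider $\gamma\in S$ and sets $A_i\supseteq C_\gamma\setminus t(i)$, where $t\in\kappa^\kappa$ is nondecreasing. Choose $\alpha\ge\gamma$ such that $n_\alpha(\delta)\ge t(\delta+2)$ for unboundedly many $\delta$. For all sufficiently large such $\delta$, the ordinal $c:=n_\alpha(\delta)$ lies in $C_\alpha\cap C_\gamma$. Moreover $i:=\operatorname{otp}(C_\alpha\cap(c+1))\le\delta+2$, so $c\in A_i$. Thus $C_\alpha\subseteq^*C_\gamma$, and $(C_\alpha,C_\alpha)$ hits $\langle A_i\mid i<\kappa\rangle$. ∎

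**Corollary 4.4.** *Suppose that the $\kappa$-Hurewicz Conjecture holds at an inaccessible $\kappa$. Then $\kappa$ is not weakly compact and $\mathfrak b_\kappa<\mathfrak d_\kappa$. On the other hand, $\kappa$ is Mahlo, every stationary subset of $\kappa$ reflects, and $\kappa$ is weakly compact in $L$.*

*Proof.* By Theorem 1.3, we need only recall why the failure of any of the last three statements yields a nontrivial $C$-sequence.

Suppose $D_0\subseteq\kappa$ is a club of singular cardinals. Choose $e_\nu$ with $\operatorname{otp}(e_\nu)<\min e_\nu$ for $\nu\in D_0$, and $e_\nu$ disjoint from $D_0$ for the other limit ordinals $\nu$. Given a club $D$, no $e_\nu$ contains an infinite initial segment of $D$ which meets $D_0$ and has order type greater than $\min D$.

Suppose $T$ is a non-reflecting stationary set of limit ordinals. Choose $e_\nu$ disjoint from $T$ for all limit $\nu$. This sequence is nontrivial because every club meets $T$.

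Suppose $\kappa$ is not weakly compact in $L$. By [11] there is a $\square(\kappa)$-sequence. This is a $C$-sequence such that $e_\xi=e_\nu\cap\xi$ for all limit points $\xi<\nu$ of $e_\nu$, and such that no club $E\subseteq\kappa$ satisfies $e_\xi=E\cap\xi$ at all its limit points $\xi<\kappa$. If a club $D$ witnessed its triviality, the sets $e_\xi$, for limit points $\xi<\kappa$ of $D$, would end-extend one another. Their union would be such a club $E$. ∎

## 5. Independence at non-inaccessible cardinals

In this section we assume that $2^\kappa=\kappa^+$ and that $\kappa$ is not inaccessible, so $2^\theta=\kappa$ for some $\theta<\kappa$. The hypotheses on $2^\kappa$ and $2^{\kappa^+}$ in either part of Theorem 1.4 can be forced without adding subsets of $\kappa$.

### 5.1. Making a set $K_\kappa$

The forcing below is a variant of the usual one for adding a Kurepa tree. The idea of forcing a given set to be $K_\kappa$ appears in work of Lücke, Motto Ros and Schlicht [9]; see also [4].

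**Definition 5.1.** Let $A\subseteq\kappa^\kappa$. For $r\subseteq\kappa\times A$ and $\delta<\kappa$, put
$$t(r,\delta):=\{(j,x{\restriction}\xi)\mid(j,x)\in r\text{ and }j,\xi<\delta\}.$$
The conditions of $\mathbb K(A)$ are the pairs $p=(\delta_p,r_p)$ with $\delta_p<\kappa$, $r_p\subseteq\kappa\times A$ and $|r_p|<\kappa$. We let $q\le p$ iff
$$\delta_q\ge\delta_p,\qquad r_q\supseteq r_p,\qquad t(r_q,\delta_p)=t(r_p,\delta_p).$$
The *stem* of $p$ is the pair $(\delta_p,t(r_p,\delta_p))$.

There are only $\kappa$ many stems, and two conditions $p,q$ with the same stem have the common extension $(\delta_p,r_p\cup r_q)$. A decreasing sequence $\langle p_l\rangle$ of length ${<}\kappa$ has the *canonical lower bound* $(\sup_l\delta_{p_l},\bigcup_lr_{p_l})$. The stem of this bound is the coordinatewise union of the stems of the $p_l$.

**Lemma 5.2.** *If $\dot{\mathbb R}$ is a $\mathbb K(A)$-name for a ${<}\kappa$-closed forcing, then $\mathbb K(A)*\dot{\mathbb R}$ forces that $A$ is $K_\kappa$.*

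*Proof.* Let $\dot B_j$ name the set of all $x$ such that $(j,x)\in r_p$ for some $p$ in the generic filter. For any $p$ and any $x\in A$, the condition $(\delta_p,r_p\cup\{(\delta_p,x)\})$ extends $p$. So it is forced that $A=\bigcup_{j<\kappa}\dot B_j$. We show that each $\dot B_j$ is forced to be $\kappa$-compact.

Suppose $(p_0,\dot s_0)$ forces that $\dot{\mathcal U}$ is a cover of $\dot B_j$ by open subsets of $\kappa^\kappa$. We may assume $\delta_{p_0}>j$. Build a decreasing sequence $\langle(p_k,\dot s_k)\mid k<\omega\rangle$ such that, whenever $(j,x)\in r_{p_k}$, the condition $(p_{k+1},\dot s_{k+1})$ forces $N(x,\delta_{p_{k+1}})$ to be contained in a member of $\dot{\mathcal U}$. To do so, use ${<}\kappa$-closure to decide a suitable neighbourhood for each of these ${<}\kappa$ many points, and then increase $\delta_{p_{k+1}}$.

Let $(\delta,r)$ be the canonical lower bound of the $p_k$, and let $p:=(\delta+1,r)$. Choose $\dot s$ such that $p$ forces $\dot s$ to be a lower bound of the $\dot s_k$. If $q\le p$ and $(j,y)\in r_q$, then $y{\restriction}\delta=x{\restriction}\delta$ for some $x$ with $(j,x)\in r$. Hence $(p,\dot s)$ forces that $\dot B_j$ is covered by the ${<}\kappa$ many sets $N(x,\delta)$ with $(j,x)\in r$, each of which lies inside a member of $\dot{\mathcal U}$. ∎

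### 5.2. The iteration

Let $\langle\mathbb P_\xi\mid\xi\le\kappa^{++}\rangle$ be any iteration with supports of size ${<}\kappa$ whose iterands have the form $\mathbb K(\dot A_\xi)$. The iteration and all its tails are ${<}\kappa$-closed. In particular, all stems belong to the ground model.

**Lemma 5.3.** *Each $\mathbb P_\xi$ has the $\kappa^+$-c.c.*

*Proof.* Call $p$ *determined* if $p{\restriction}\zeta$ decides the stem of $p(\zeta)$ for every $\zeta$ in the support of $p$. Given $p_0$, use closure to find a decreasing sequence $\langle p_k\mid k<\omega\rangle$ such that $p_{k+1}{\restriction}\zeta$ decides the stem of $p_k(\zeta)$ for every $\zeta$ in the support of $p_k$. Taking canonical lower bounds in all coordinates gives a determined condition. So the determined conditions are dense.

By the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$, among any $\kappa^+$ determined conditions there are two which have the same stems on the intersection of their supports. Their coordinatewise union is a common extension. ∎

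Let $G$ be $\mathbb P_{\kappa^{++}}$-generic, with restrictions $G_\xi$. Cofinalities are preserved. Counting names, we see by induction that for $\xi<\kappa^{++}$ the forcing $\mathbb P_\xi$ has a dense subset of size ${\le}\kappa^+$, and that $2^\kappa=\kappa^+$ in $V[G_\xi]$. By the chain condition, every sequence of length ${\le}\kappa^+$ of elements of $\kappa^\kappa$ in $V[G]$ belongs to some $V[G_\xi]$ with $\xi<\kappa^{++}$. In particular, $2^\kappa\le\kappa^{++}$ in $V[G]$. By Lemma 5.2, every $A_\xi$ is $K_\kappa$ in $V[G]$.

By a *$\kappa$-tree* we mean a tree of height $\kappa$ whose levels have size ${<}\kappa$. We need the standard generalization of a lemma of Silver [10].

**Fact 5.4** (Silver). *If $2^\theta\ge\kappa$ for some $\theta<\kappa$, then ${<}\kappa$-closed forcing adds no cofinal branch to a $\kappa$-tree.*

*Proof.* Take $\theta$ least, so that $2^{<\theta}<\kappa$. Suppose $\dot b$ is forced to be a new branch. Build conditions $p_s$ for $s\in2^{\le\theta}$, decreasing along extensions of $s$, such that $p_{s^\frown0}$ and $p_{s^\frown1}$ force incomparable nodes into $\dot b$. All these nodes lie below some level $\xi<\kappa$. Extend each $p_s$, $s\in2^\theta$, to decide the node of $\dot b$ on level $\xi$. This gives $2^\theta\ge\kappa$ distinct nodes on that level, a contradiction. ∎

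**Lemma 5.5.** *In $V[G]$, every $\kappa$-Hurewicz $X\subseteq\kappa^\kappa$ has size at most $\kappa^+$.*

*Proof.* Apply Definition 2.3 to the covers $\{N(x,i)\mid x\in X\}$, $i<\kappa$. We get sets $S_i\subseteq\kappa^i$ of size ${<}\kappa$ such that $X=\bigcup_{j<\kappa}X_j$, where
$$X_j:=\{x\in X\mid x{\restriction}i\in S_i\text{ for all }i\ge j\}.$$
If $X_j\ne\varnothing$, the proper initial segments of its elements form a $\kappa$-tree. This tree belongs to some $V[G_\xi]$ with $\xi<\kappa^{++}$. By Fact 5.4, so do all its cofinal branches. Hence $|X_j|\le\kappa^+$. ∎

*Proof of Theorem 1.4.* 1. Suppose $2^{\kappa^+}=\kappa^{++}$. For each $\xi<\kappa^{++}$ there are, up to equivalence, at most $\kappa^{++}$ many $\mathbb P_\xi$-names for $\kappa^+$-sequences of elements of $\kappa^\kappa$. By the usual bookkeeping, we can arrange that every subset of $\kappa^\kappa$ of size ${\le}\kappa^+$ in $V[G]$ is one of the $A_\xi$. By Lemmas 2.5, 5.2 and 5.5, the following are then equivalent in $V[G]$, for $X\subseteq\kappa^\kappa$:
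$$X\text{ is }\kappa\text{-Hurewicz},\qquad X\text{ is }K_\kappa,\qquad|X|\le\kappa^+.$$

2. Suppose $2^{\kappa^+}>\kappa^{++}$, and let $A_\xi:=\kappa^\kappa\cap V[G_\xi]$ for all $\xi<\kappa^{++}$. In $V[G]$, each subset of $\kappa^\kappa$ of size $\kappa^+$ is contained in some $A_\xi$, and so is bounded by Fact 2.2. Thus $\mathfrak b_\kappa>\kappa^+$, and every subset of $2^\kappa$ of size $\kappa^+$ is $\kappa$-Hurewicz. There are at least $2^{\kappa^+}>\kappa^{++}$ such sets. But there are only $2^\kappa\le\kappa^{++}$ unions of $\kappa$ many closed sets, so the conjecture fails. ∎

## 6. Open Questions

The first two cases of Theorem 1.3 leave out the inaccessible cardinals which are not weakly compact, although all their $C$-sequences are trivial. In the notation of Lambie-Hanson and Rinot [8], these are the inaccessibles with $C$-sequence number $\chi(\kappa)=1$. Their existence is consistent relative to large cardinals. At such cardinals we have refuted the conjecture only when $\mathfrak b_\kappa=\mathfrak d_\kappa$.

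**Question 6.1.** *Can the $\kappa$-Hurewicz Conjecture hold at an inaccessible $\kappa$ with $\chi(\kappa)=1$?*

Our counterexamples in cases 2 and 3 have size at most $\mathfrak b_\kappa$, whereas the one in case 1 has size $2^\kappa$.

**Question 6.2.** *If $\kappa$ is weakly compact, must there be a $\kappa$-Hurewicz subset of $2^\kappa$ of size at most $\mathfrak b_\kappa$ which is not $K_\kappa$?*

The proof of Lemma 5.5 also shows that the $\omega_1$-Hurewicz Conjecture holds if CH holds and there are no Kurepa trees. So, by [10], it is consistent with GCH relative to an inaccessible. The model of Theorem 1.4 (1) needs no inaccessible, but does not satisfy GCH.

**Question 6.3.** *Does the $\omega_1$-Hurewicz Conjecture, together with GCH, imply that $\omega_2$ is inaccessible in $L$?*
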